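# The sharp band width inequality for spectral Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest possible width of an $n$-dimensional torical band on which $-\gamma\Delta+(n-1)\mathrm{Ric}\ge\Lambda>0$, for every $n\ge3$ and every $\gamma\ge0$. It is $2\pi/\sqrt{(4-\gamma)\Lambda}$ for $\gamma\le2$, it is $\pi\sqrt{\gamma/\Lambda}$ for $2\le\gamma\le4$, and it is infinite for $\gamma>4$. We classify the extremal bands, with no assumption on their ends. This improves the constant, the range of $\gamma$, the range of dimensions and the rigidity statements in theorems of Chai and Sun.

## 1. Introduction

Throughout, $n\ge3$, $m=n-1$, and $\rho(x)$ is the least eigenvalue of the Ricci tensor at $x$.

Let $\overline M$ be a compact connected oriented $n$-manifold whose boundary components are divided into two nonempty families $\partial_\pm\overline M$. It is *overtorical* if some smooth map $F:\overline M\to T^m$ has nonzero degree on $\partial_-\overline M$. We call its interior $M$ an *admissible band* if $\overline M$ is overtorical and either $n\le7$ or $\overline M$ is spin. The torical band $(-1,1)\times T^m$ is admissible in every dimension.

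Let $g$ be any smooth metric on $M$. Removing thinner and thinner collars gives an exhaustion by compact bands $M_1\subset M_2\subset\cdots$. Put
$$W_j=\operatorname{dist}(\partial_-M_j,\partial_+M_j),\qquad \operatorname{width}(M,g)=\lim_{j\to\infty}W_j .$$
If $g$ extends to $\overline M$, this is the usual width. We study the condition
$$-\gamma\Delta u+m\rho\,u\ge\Lambda u\quad\text{for some smooth }u>0\text{ on }M,\tag{1.1}$$
where $\gamma\ge0$ and $\Lambda>0$. No boundary condition is imposed on $u$.

### Previous results

Band width inequalities originate with Gromov [G]. For $\gamma<4$, three bounds under (1.1) are known. Each has the form
$$\operatorname{width}\le \mathcal B(\gamma_0):=\frac{\pi}{\sqrt\Lambda}\Big(\gamma+\frac{(\gamma-\gamma_0)^2}{4-\gamma}\Big)^{1/2}.$$

* The main theorem of Chai–Sun [CS1] is the bound $\mathcal B(2)=2\pi/\sqrt{(4-\gamma)\Lambda}$ for torical bands with $n=3$. The case $\gamma=0$ is due to Zhu [Z]; see also [HKKZ1]. In [CS2] the bound is extended to higher dimensions for $\gamma<3+\frac1{n-2}$. The method uses smooth $\mu$-bubbles, which are available for $n\le7$.
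* Since $\mathrm{Sc}\ge n\rho$, the spectral scalar curvature inequalities of Hirsch–Kazaras–Khuri–Zhang [HKKZ2] and of [CS1] give $\mathcal B(4m/n)$.
* The Bonnet–Myers type band inequality of [CS2] gives $\mathcal B(2m)$. For $n=3$ this equals $2\pi/\sqrt\Lambda$, as in the diameter estimate of Shen–Ye [SYe], which corresponds to $n=3$, $\gamma=4$.

For $n\ge4$, all three bounds diverge as $\gamma\to4$.

Rigidity for $\mathcal B(2)$ is proved in [CS1] for $n=3$ and $0<\gamma\le2$. That result assumes that $u\to0$ at the ends and that the interval coordinate has Lipschitz constant at most $2/\mathcal B(2)$. A version for compact bands with boundary mean curvature conditions is in [CS2], again for $n=3$ and $\gamma\le2$. Both papers note that $\mathcal B(2)$ is not attained when $2<\gamma<4$.

### New results

**Theorem 1.** *Let $(M^n,g)$ be an admissible band satisfying (1.1) with $0\le\gamma\le4$. Then*
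$$\operatorname{width}(M,g)\le\frac\pi\omega:=\begin{cases}\dfrac{2\pi}{\sqrt{(4-\gamma)\Lambda}},&0\le\gamma\le2,\\[3mm] \pi\sqrt{\gamma/\Lambda},&2\le\gamma\le4.\end{cases}$$
*The constant is optimal for all $n,\gamma,\Lambda$. For every $\gamma>4$ and $\Lambda>0$ there is a torical band of infinite width satisfying (1.1).*

For $2<\gamma<4$ this is strictly better than all three earlier bounds, except at the single value $\gamma=4m/n$, where it equals $\mathcal B(4m/n)$. For $\gamma\le2$ the constant is that of Chai–Sun, and we prove it in all dimensions.

**Theorem 2.** *Put $\ell=\pi/(2\omega)$. Up to isometry, the bands attaining equality in Theorem 1 are exactly the following metrics on $(-\ell,\ell)\times\Gamma$. In (a)–(c), $(\Gamma,g_0)$ is a flat $m$-torus.*

*(a) For $0\le\gamma\le2$:*
$$g=dt^2+J^{2/m}\,g_0\big(e^{2B\int_0^tJ^{-1}}\cdot\,,\cdot\big),\qquad J(t)=(\cos\omega t)^{\frac{4-2\gamma}{4-\gamma}},$$
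*where $B$ is a parallel trace-free symmetric endomorphism with $|B|^2\le\frac{m-1}m(1-\frac\gamma2)\Lambda$.*

*(b) For $2<\gamma<4$: $g=dt^2+g_0$.*

*(c) For $\gamma=4$ and $n\ge4$: $g=dt^2+e^{2kt}g_0$ with $k\in\mathbb R$.*

*(d) For $\gamma=4$ and $n=3$: $g=dt^2+f(t)^2g_0$, where $(\Gamma,g_0)$ is a closed oriented surface of positive genus, $f>0$, and $ff''-f'^2+K_{g_0}\ge0$ everywhere.*

The same proof settles the equality case for spectral scalar curvature.

**Theorem 3.** *Let $(M^n,g)$ be an admissible band with $-\gamma\Delta u+\frac12\mathrm{Sc}\,u\ge\Lambda u$, where $u>0$, $\Lambda>0$ and $0\le\gamma<2n/m$. Put $\omega^2=\frac{2n-m\gamma}{4m-2(m-1)\gamma}\Lambda$. Then $\operatorname{width}(M,g)\le\pi/\omega$. Equality holds exactly for*
$$g=dt^2+(\cos\omega t)^{\frac{4(2-\gamma)}{2n-m\gamma}}g_0,\qquad |t|<\frac{\pi}{2\omega},$$
*with $g_0$ a flat metric on $T^m$.*

The inequality in Theorem 3 is that of [HKKZ2, CS1]. For $\gamma>0$, rigidity was known for $n=3$ with $\mathrm{Sc}$ bounded below [HKKZ2], and for $n\le7$ under extra assumptions like those above [CS1].

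The proofs have three ingredients.

1. For $\gamma>2$ we weight the $\mu$-bubble by $u^2$ instead of $u^\gamma$, and we use only a fraction of the Gauss equation (§3). At $\gamma=4$ and $n\ge4$, the resulting operator on the bubble is exactly its conformal Laplacian.
2. For $n\ge8$ the bubble may be singular. We show that the Dirac operator of its regular part is essentially self-adjoint, and we do index theory there (§2). For a different treatment of singular bubbles, by conformal blow-up, see [BZ] and its references. We do not use that method.
3. For rigidity we take limits of bubbles as weighted currents (§4).

**Conventions.** On a hypersurface $X$ with unit normal $\nu$, $A$ is the shape operator, $A^\circ$ its trace-free part, and $H=\operatorname{div}_X\nu$. The symbols $\nabla$ and $\Delta_X$ refer to $X$, while $\bar\nabla$ and $\Delta$ are ambient. The space $H^1_0$ is the $H^1$-closure of $C_c^\infty$. For $m\ge3$ put $\kappa=\frac{m-2}{4(m-1)}$.

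We use the following classical fact [SY, GL].

**(F)** Suppose a closed connected oriented $m$-manifold maps to $T^m$ with nonzero degree, and is spin or has $m\le7$. Then any metric on it with $\mathrm{Sc}\ge0$ makes it a flat torus. In particular, for $m\ge3$ and any metric, the first eigenvalue of $-\Delta+\kappa\,\mathrm{Sc}$ is nonpositive.

## 2. The conformal Laplacian of a singular hypersurface

Let $X^m$ be a smooth oriented embedded hypersurface with compact closure, possibly disconnected. Put $S=\overline X\setminus X$. We call $X$ *tame* if:

* **(T1)** $H$ is bounded, and $\mathcal H^m(X\cap B_r(x))\le Cr^m$ for all ambient balls.
* **(T2)** $S=\emptyset$, or $m\ge7$ and $\mathcal H^{m-6}(S)=0$.
* **(T3)** $\int|A|^2f^2\le2\int|\nabla f|^2+C\int f^2$ for all $f\in C_c^\infty(X)$.

For a smooth map $F$ from the ambient manifold to $T^m=\mathbb R^m/\mathbb Z^m$, put $\deg(F|X)=\int_XF^*\mathrm{vol}$.

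**Theorem 4.** *Let $X$ be a tame hypersurface of dimension $m\ge3$ in a spin manifold, with $\deg(F|X)\ne0$. Then some nonzero $\psi\in H^1_0(X)$ satisfies*
$$\int_X|\nabla\psi|^2+\kappa\,\mathrm{Sc}_X\psi^2\le0.\tag{2.1}$$

We first record four consequences of tameness.

*Curvature.* By the Gauss equation, $|\mathrm{Sc}_X|\le|A|^2+C$. Hence
$$\int|\mathrm{Sc}_X|f^2\le2\int|\nabla f|^2+C\int f^2\qquad(f\in H^1_0).\tag{2.2}$$

*Cutoffs.* Cover $S$ by finitely many balls centred on $S$, with radii satisfying $\sum r_k^{m-6}<1/i$. For each ball take the standard cutoff that vanishes on it and equals $1$ outside the doubled ball. Let $\tau_i$ be their minimum. Then $\tau_i$ is Lipschitz with compact support in $X$, and by (T1),
$$0\le\tau_i\le1,\qquad\tau_i\to1\text{ pointwise},\qquad\|\nabla\tau_i\|_{L^6}\to0.\tag{2.3}$$
So $1\in H^1_0(X)$, and exact ambient $m$-forms integrate to zero on $X$. Consequently $\int_XF^*\beta=\deg(F|X)\int_{T^m}\beta$ for every $m$-form $\beta$.

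*Compactness.* Embed a neighbourhood of $\overline X$ isometrically in Euclidean space. There $X$ has bounded mean curvature, so the Michael–Simon inequality [MS] gives $\|f\|_{L^{2m/(m-2)}}\le C\|f\|_{H^1}$ on $H^1_0$. The volume of $X$ is finite. Rellich's theorem on compact subsets and Hölder's inequality on their complements show that $H^1_0\to L^2$ is compact. By Kato's inequality the same holds for sections of Hermitian bundles.

*Covers and products.* If $\tilde f$ is a function on a finite cover of $X$, then $f(x)=(\sum_{\tilde x\mapsto x}\tilde f(\tilde x)^2)^{1/2}$ satisfies
$$|\nabla f|^2(x)\le\sum_{\tilde x\mapsto x}|\nabla\tilde f|^2(\tilde x).\tag{2.4}$$
Thus tameness passes to finite covers of the ambient manifold. It also passes to products with a circle.

In the next two lemmas the ambient manifold is spin, so the hypersurface is spin too.

**Lemma 2.1.** *Let $D$ be the Dirac operator of a tame $X$, twisted by a Hermitian bundle with bounded curvature. Then $D$ is essentially self-adjoint on $C_c^\infty$. Its closure has domain $H^1_0$ and compact resolvent.*

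*Proof.* We have $D^2=\nabla^*\nabla+\frac14\mathrm{Sc}_X+\mathcal R$ with $\mathcal R$ bounded. By (2.2) and Kato's inequality, the graph norm on $C_c^\infty$ is equivalent to the $H^1$ norm. It remains to show that every $\varphi\in L^2$ with $D\varphi=\pm i\varphi$ vanishes.

Such a $\varphi$ is smooth. The function $y=(1+|\varphi|^2)^{1/2}$ lies in $L^2$ and satisfies
$$-\Delta_Xy\le(\tfrac14|\mathrm{Sc}_X|+C)\,y.$$
For $k\ge1$ put $\hat y=\min(y,k^{2/3}y^{1/3})$ and $v=(y\hat y)^{1/2}$. Computing separately on $\{y\le k\}$ and $\{y>k\}$ gives, almost everywhere,
$$\langle\nabla\hat y,\nabla y\rangle\ge\tfrac34|\nabla v|^2,\qquad\hat y|\nabla y|\le\tfrac32v|\nabla v|,\qquad v\le y,\qquad v^3\le ky^2.$$
Test the inequality for $y$ with $\tau_i^2\hat y$ and use (2.2):
$$\tfrac34\int\tau_i^2|\nabla v|^2\le3\int\tau_iv|\nabla\tau_i||\nabla v|+\tfrac12\int|\nabla(\tau_iv)|^2+C\int y^2.$$
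Since $\frac12<\frac34$, Young's and Hölder's inequalities give
$$\int|\nabla(\tau_iv)|^2\le C\|v\|_{L^3}^2\|\nabla\tau_i\|_{L^6}^2+C\int y^2,$$
with $C$ independent of $i$ and $k$. Let $i\to\infty$ and then $k\to\infty$. Weak compactness gives $y\in H^1_0$.

Choose $f_i\in C_c^\infty$ with $f_i\to y$ in $H^1$. Pair the equation $D\varphi=\pm i\varphi$ with $(f_i/y)\varphi$ and integrate by parts:
$$2\Big|\int\frac{f_i}y|\varphi|^2\Big|\le\int\Big|\nabla\frac{f_i}y\Big|\,|\varphi|^2\le\int|y\nabla f_i-f_i\nabla y|\longrightarrow0.$$
The left side tends to $2\int|\varphi|^2$, so $\varphi=0$. ∎

For even $d$, fix a Hermitian bundle $E\to T^d$ with connection, pulled back from $S^d$, with $\int\mathrm{ch}_{d/2}(E)\neq0$. It is topologically trivial on the complement of any small open ball, since that complement retracts to a $(d-1)$-complex.

**Lemma 2.2.** *Let $Y$ be tame of even dimension $d\ge4$. Let $G$ be a smooth map from the ambient manifold to $T^d$ with $\deg(G|Y)\ne0$. Then the Dirac operator of $Y$ twisted by $G^*(E\oplus\mathbb C)$ has nonzero kernel in $H^1_0$.*

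*Proof.* We use the relative index argument of [GL], in the cut-and-paste form of [Bu]. Let $E_1=G^*E$, and let $E_0$ be the trivial bundle of the same rank. It suffices to show that $\operatorname{ind}(Y,E_1)\ne\operatorname{ind}(Y,E_0)$. By Lemma 2.1 these indices exist and are unchanged by bounded zeroth-order perturbations.

The set $G(\overline Y\setminus Y)$ is compact and null. Choose a small open ball $O\subset T^d$ whose closure misses it. Changing the connection of $E$ is a bounded perturbation, so we may assume that $E$ and its connection are trivial outside a compact subset of $O$. The set $K=Y\cap G^{-1}(\overline O)$ is compact, and $E_1=E_0$ outside $K$.

Choose a compact smooth domain $P\subset Y$ with $K\subset\operatorname{int}P$. Choose $\vartheta\in C_c^\infty(\operatorname{int}P)$ equal to $\pi/2$ near $K$. Let $\hat P$ be the double of $P$, with a metric that agrees with the given one near $\operatorname{supp}\vartheta$. Extend $E_0$ and $E_1$ trivially over the second half. The map
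$$(\varphi,\varphi')\mapsto(\cos\vartheta\,\varphi-\sin\vartheta\,\varphi',\ \sin\vartheta\,\varphi+\cos\vartheta\,\varphi')$$
is a grading-preserving unitary from twisted spinors on $(Y,E_1)\sqcup(\hat P,E_0)$ to those on $(Y,E_0)\sqcup(\hat P,E_1)$. It preserves $C_c^\infty$ and intertwines the Dirac operators up to a bounded term. The Atiyah–Singer theorem on $\hat P$ therefore gives
$$\operatorname{ind}(Y,E_1)-\operatorname{ind}(Y,E_0)=\int_P\hat A(P)\wedge G^*(\mathrm{ch}\,E-\operatorname{rk}E).$$
The components of $\mathrm{ch}\,E-\operatorname{rk}E$ of degree less than $d$ have primitives compactly supported in $O$, so they contribute nothing. The integral equals $\deg(G|Y)\int\mathrm{ch}_{d/2}(E)\ne0$. ∎

*Proof of Theorem 4.* Pull back by $F$ the covering $T^m\to T^m$, $x\mapsto kx$. This gives a tame finite cover $\tilde X$ of $X$ and a lifted map $F_k$ of the same degree, with $|dF_k|\le C/k$.

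We claim that $\tilde X$ carries a nonzero harmonic spinor $\varphi\in H^1_0$, twisted by a bundle with curvature $O(k^{-2})$. For even $m$ this is Lemma 2.2.

For odd $m$, apply Lemma 2.2 to $\tilde X\times S^1$ and $G=F_k\times\mathrm{id}$, where the circle has length $R$. Let $\mathbf D$ be the twisted Dirac operator, and let $D_\theta$ be its tangential part on $\tilde X\times\{\theta\}$. Then $D_\theta$ is equivalent to $D\oplus(-D)$, where $D$ is a Dirac operator on $\tilde X$ with twisting curvature $O(k^{-2})$. The mixed components of the twisting curvature are $O(R^{-1})$. So on $C_c^\infty(\tilde X\times S^1)$,
$$\|\mathbf D\varphi\|^2\ge\|D_\theta\varphi\|^2-CR^{-1}\|\varphi\|^2.$$
Each $D_\theta$ has compact resolvent. Parallel transport in $\theta$ identifies nearby $D_\theta$ up to operators of small norm. If all $D_\theta$ were injective, they would be uniformly bounded below, and $\mathbf D$ would be injective for large $R$. This contradicts Lemma 2.2, and the claim follows.

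We now argue as for Hijazi's inequality [H]. Put $q=\frac{m-2}{m-1}=4\kappa$ and $y=(\varepsilon^2+|\varphi|^2)^{1/2}$. The refined Kato inequality for harmonic spinors gives $|\nabla\varphi|^2\ge\frac m{m-1}|\nabla y|^2$. With the Lichnerowicz formula, this yields
$$\Delta_{\tilde X}\,y^q\ge(\kappa\,\mathrm{Sc}_{\tilde X}-C_0k^{-2})\,|\varphi|^2y^{q-2},$$
where $C_0$ is independent of $k$. Since $1$ and $|\varphi|$ lie in $H^1_0$, so does $y^q$. By (2.2) we may use it as a test function:
$$\int|\nabla y^q|^2+(\kappa\,\mathrm{Sc}_{\tilde X}-C_0k^{-2})|\varphi|^2y^{2q-2}\le0.$$
Let $\varepsilon\to0$. Dominated convergence applies to the second term, because $|\mathrm{Sc}_{\tilde X}|(1+|\varphi|^2)\in L^1$. So $|\varphi|^q\in H^1_0(\tilde X)$, and its Rayleigh quotient for $-\Delta_{\tilde X}+\kappa\,\mathrm{Sc}_{\tilde X}$ is at most $C_0k^{-2}$.

Push this function down to $X$ by (2.4) and let $k\to\infty$. The infimum of the Rayleigh quotient on $H^1_0(X)$ is thus nonpositive. It is attained, by (2.2), the inequality $2\kappa<1$, and the compactness of $H^1_0\to L^2$. ∎

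## 3. The width inequality

### Parameters

We treat the Ricci case (Theorems 1 and 2) and the scalar case (Theorem 3) together, with the following constants. In the Ricci case, $b=1$ when $\gamma=0$.

| | $a$ | $b$ | $L$ | $\lambda$ | $c$ |
|---|---|---|---|---|---|
| Ricci | $\min(\gamma,2)$ | $\min(1,2/\gamma)$ | $b\Lambda$ | $\frac12$ | $1-\frac a4$ |
| scalar | $\gamma$ | $\frac n{2m}$ | $\Lambda$ | $\frac1{2m-(m-1)\gamma}$ | $\frac{2n-m\gamma}{4m-2(m-1)\gamma}$ |

In both cases $\omega^2=cL$ and $0\le a<3$. Put
$$s=\frac{mb-1}{m-1}\in[0,1],\qquad\delta=1-a(1-b),\qquad\ell=\frac\pi{2\omega},\qquad\eta(t)=-\frac\omega c\tan\omega t.$$
Then $L+c\eta^2=-\eta'=L\sec^2\omega t$. Also $\delta\ge0$, with equality only in the Ricci case with $\gamma=4$. Expanding both sides shows that
$$bH^2+aHp+ap^2=ch^2+a\delta(p-\lambda h)^2\qquad\text{whenever }h=H+ap.\tag{3.1}$$

For an orthonormal frame $\nu,e_1,\dots,e_m$, put
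$$R_s(\nu)=s\sum_i\mathrm{Ric}(e_i,e_i)+(1-s)\mathrm{Ric}(\nu,\nu).$$
In the Ricci case, $R_s(\nu)\ge bm\rho$ and $a=b\gamma$. In the scalar case, $s=\frac12$ and $R_s(\nu)=\frac12\mathrm{Sc}$. So in both cases
$$-a\,u^{-1}\Delta u+R_s(\nu)\ge L\qquad\text{for every unit vector }\nu.\tag{3.2}$$

Finally, put $\sigma=1$ if $m=2$, and
$$\sigma=\frac s\kappa-\frac4{4-a}=\frac{4(mb-1)}{m-2}-\frac4{4-a}\qquad\text{if }m\ge3.$$
In the Ricci case $b\ge\frac12$ and $a\le2$, so $\frac{4(mb-1)}{m-2}\ge2\ge\frac4{4-a}$. In the scalar case $\sigma>\frac{2(m-1)}{m-2}-\frac{2m}{m-1}>0$. Thus $\sigma>0$, with one exception: in the Ricci case with $\gamma=4$ and $n\ge4$, we have $\sigma=0$ and $a=2$.

### The second variation

Let $w=\log u$. On a hypersurface $X$ put $p=\partial_\nu w$. Suppose that $H+ap=h$ on $X$, where $h$ is smooth near $\overline X$. Define
$$Q(\phi)=\int_Xu^a\Big(|\nabla\phi|^2-\big(|A|^2+\mathrm{Ric}(\nu,\nu)-a\bar\nabla^2w(\nu,\nu)+\partial_\nu h\big)\phi^2\Big),$$
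$$\mathcal E=\big(-au^{-1}\Delta u+R_s(\nu)-L\big)+(1-s)|A^\circ|^2+a\delta(p-\lambda h)^2.$$
All three summands of $\mathcal E$ are nonnegative.

Apply the Gauss equation $|A|^2=\mathrm{Sc}-2\mathrm{Ric}(\nu,\nu)+H^2-\mathrm{Sc}_X$ to the fraction $s|A|^2$ only. Since $b=s+\frac{1-s}m$, we get
$$|A|^2+\mathrm{Ric}(\nu,\nu)=R_s(\nu)+bH^2+(1-s)|A^\circ|^2-s\,\mathrm{Sc}_X.$$
For $s=\frac12$ this is the rearrangement of Schoen–Yau, and for $s=1$ it is that of Zhu [Z]. We also have
$$\bar\nabla^2w(\nu,\nu)=u^{-1}\Delta u-|\nabla w|^2-p^2-\Delta_Xw-Hp.$$
Combining these with (3.1) gives
$$|A|^2+\mathrm{Ric}(\nu,\nu)-a\bar\nabla^2w(\nu,\nu)=\mathcal E+L+ch^2-s\,\mathrm{Sc}_X+a(\Delta_Xw+|\nabla w|^2).\tag{3.3}$$

For $\phi\in C_c^\infty(X)$, put $\psi=u^{a/2}\phi$ and $V=\psi\nabla w-\frac2{4-a}\nabla\psi$. Integration by parts gives
$$\begin{aligned}\int u^a\big(|\nabla\phi|^2-a(\Delta_Xw+|\nabla w|^2)\phi^2\big)&=\int|\nabla\psi|^2+a\psi\langle\nabla w,\nabla\psi\rangle-\tfrac{a(4-a)}4\psi^2|\nabla w|^2\\&=\int\tfrac4{4-a}|\nabla\psi|^2-\tfrac{a(4-a)}4|V|^2.\end{aligned}$$
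Therefore
$$Q(\phi)+\int_X\Big(\tfrac{a(4-a)}4|V|^2+(\mathcal E+L+ch^2+\partial_\nu h)\psi^2\Big)=\int_X\Big(\tfrac4{4-a}|\nabla\psi|^2+s\,\mathrm{Sc}_X\psi^2\Big).\tag{3.4}$$
If $X$ is tame, (T3) extends this identity to $H^1_0(X)$.

**Lemma 3.1.** *There is $\varepsilon_0=\varepsilon_0(a,\sigma)>0$ with the following property. If $X\subset M$ is tame, $H+ap=h$ and $\deg(F|X)\ne0$, then some nonzero $\phi\in H^1_0(X)$ satisfies*
$$Q(\phi)+\int_X\Big(\varepsilon_0u^a|\nabla\phi|^2+\tfrac\sigma2|\nabla\psi|^2+(\mathcal E+L+ch^2+\partial_\nu h)\psi^2\Big)\le0.$$

*Proof.* There is a nonzero $\psi$ for which the right side of (3.4) is at most $-\sigma\int|\nabla\psi|^2$. For $m\ge3$, take $\psi$ satisfying (2.1). It is supplied by Theorem 4 if $M$ is spin, and by (F) if $n\le7$, since then $X$ is closed. For $m=2$, take the indicator function of a component of nonzero degree and use Gauss–Bonnet.

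Next, observe that
$$u^{a/2}\nabla\phi=\tfrac{4-2a}{4-a}\nabla\psi-\tfrac a2V.$$
The first coefficient vanishes when $\sigma=0$, and the second vanishes when $a=0$. So in every case $\frac\sigma2|\nabla\psi|^2+\frac{a(4-a)}4|V|^2\ge\varepsilon_0u^a|\nabla\phi|^2$ for some $\varepsilon_0>0$. Insert this in (3.4). ∎

**Proposition 3.2.** *Let $\chi\in C^\infty(M_j)$ satisfy $\pm\chi>\ell$ on $\partial_\pm M_j$ and have $\pm\ell$ as regular values. Then there are a tame $X\Subset\{|\chi|<\ell\}$ with $H+ap=\eta(\chi)$ and a nonzero $\phi\in H^1_0(X)$ such that*
$$\int_Xu^a\Big(\varepsilon_0|\nabla\phi|^2+L\sec^2(\omega\chi)\,(1-\partial_\nu\chi)\,\phi^2\Big)\le0.\tag{3.5}$$

*Proof.* Let $h=\eta(\chi)$, and let $\Omega_0=\{\chi<t_0\}$ for a regular value $t_0\in(-\ell,\ell)$. Minimise
$$\int_{\partial^*\Omega\cap\operatorname{int}M_j}u^a-\int(1_\Omega-1_{\Omega_0})\,hu^a$$
among sets of finite perimeter with $\Omega\triangle\Omega_0\Subset\{|\chi|<\ell\}$. A minimiser exists because $h\to\mp\infty$ as $\chi\to\pm\ell$. See [Z, Proposition 2.1] and [CL, Proposition 12], where the dimension restriction is used only for regularity.

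The minimiser almost minimises perimeter in the metric $u^{2a/m}g$. By the standard regularity theory ([Ma, Part III], [Mo]), its reduced boundary $X$ is smooth and has the area growth in (T1). Its singular set is empty for $n\le7$ and has Hausdorff dimension at most $m-7$ otherwise. This gives (T2).

The first and second variations give $H+ap=h$ and $Q\ge0$. So $H$ is bounded, and
$$\int|A|^2\psi^2\le\int|\nabla\psi-\tfrac a2\psi\nabla w|^2+C\int\psi^2,$$
which implies (T3). The Gauss–Green theorem on $\Omega$, applied to the closed form $F^*\mathrm{vol}$, gives $\deg(F|X)\ne0$. Now apply Lemma 3.1, using $Q\ge0$ and $\mathcal E\ge0$. ∎

**Proof of the inequalities in Theorems 1 and 3.** Suppose that $W_j>2\ell$ for some $j$. Smoothing a rescaled distance function and adding a suitable constant gives $\chi$ as in Proposition 3.2 with $|\bar\nabla\chi|<1$. This contradicts (3.5). ∎

## 4. Extremal bands are foliated

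In this section $\operatorname{width}(M,g)=2\ell$. We prove the following.

**Proposition 4.1.** *There is a closed connected $\Gamma$ such that $(M,g)=((-\ell,\ell)\times\Gamma,\ dt^2+g_t)$, and $H+a\,\partial_tw=\eta(t)$ on every slice.*

### Distance to the ends

Let $d^j_\pm=\operatorname{dist}(\cdot,\partial_\pm M_j)$. On $M_i$ these functions are nondecreasing in $j\ge i$. They are locally bounded, because $W_j\le2\ell$ and every curve from $\partial_-M_j$ to $\partial_+M_j$ meets $M_1$. So they converge locally uniformly to positive $1$-Lipschitz functions $d_\pm$ with $d_-+d_+\ge2\ell$. Put
$$Z_t=\{d_-=\ell+t,\ d_+=\ell-t\}\quad(|t|<\ell),\qquad Z=\bigcup_tZ_t.$$
A curve from a point of $M_j\setminus M_i$ to the opposite side of $\partial M_j$ must cross $M_i$. Hence, for $j\ge i$,
$$x\in M_j\ \text{ and }\ \max(d^j_-(x),d^j_+(x))<W_i\quad\Longrightarrow\quad x\in M_i.\tag{4.1}$$
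In particular, each $Z_t$ is compact.

**Lemma 4.2.** *There is a continuous unit vector field $N$ along $Z$ such that, for $z\in Z_t$:*

1. *For $|t+r|<\ell$, the geodesic $\exp_z(rN)$ is defined, lies in $Z_{t+r}$ and has velocity $N$.*
2. *Given $\varepsilon>0$, there is a coordinate neighbourhood of $z$ on which $|\bar\nabla d^j_\pm\pm N(z)|\le\varepsilon$ almost everywhere, for all large $j$.*
3. *Near $z$, the set $Z_t$ is contained in a Lipschitz graph.*

*Proof.* Call a unit speed geodesic $\xi:[0,d_\pm(z))\to M$ from $z$ a *$\pm$ray* if $d_\pm(\xi(r))=d_\pm(z)-r$.

Let $y_j\to z$, possibly along a subsequence of indices. For large $j$ we have $d^j_\pm(y_j)<W_j$. So there are shortest geodesics from $y_j$ to $\partial_\pm M_j$, and they lie in $M_j$. By (4.1), their initial segments of any fixed length less than $d_\pm(z)$ stay in a fixed compact set. Hence they subconverge to $\pm$rays.

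Since $d_-+d_+\ge2\ell$ and $d_\pm$ are $1$-Lipschitz, rays lie in $Z$. Thus $d_-$ increases at unit rate along any reversed $-$ray followed by any $+$ray. This curve is minimising, so it has no corner. Both rays are therefore unique, with opposite initial velocities $\pm N(z)$. This proves (1).

It also shows that the initial velocities of the shortest geodesics from $y_j$ converge to $\pm N(z)$, for every choice of $y_j\to z$. This proves (2), and (2) implies that $N$ is continuous. Passing to the limit in (2) gives $|\bar\nabla d_--N(z)|\le\varepsilon$ almost everywhere near $z$. So the level sets of $d_-$ near $z$ are Lipschitz graphs, which proves (3). ∎

Now set
$$\hat\zeta_j=\Big(1-\frac1j\Big)\frac{W_j}2\cdot\frac{d^j_--d^j_+}{d^j_-+d^j_+},\qquad\text{so that}\qquad\bar\nabla\hat\zeta_j=\Big(1-\frac1j\Big)W_j\,\frac{d^j_+\bar\nabla d^j_--d^j_-\bar\nabla d^j_+}{(d^j_-+d^j_+)^2}.$$
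Mollifying at a sufficiently small scale [GW] gives $\zeta_j\in C^\infty(M_j)$ with
$$|\zeta_j-\hat\zeta_j|\le\frac1j,\qquad|\bar\nabla\zeta_j|<\frac{W_j}{d^j_-+d^j_+}\le1.\tag{4.2}$$
We may also arrange that $\bar\nabla\zeta_j(x)$ is within $1/j$ of an average of parallel translates of $\bar\nabla\hat\zeta_j$ from $B_{1/j}(x)$. On $\partial_\pm M_j$ we have $\pm\zeta_j\ge\ell-\epsilon_j$, for some $0<\epsilon_j\to0$. These functions have the following property, also along subsequences.

**(C)** If $x_j\in M_j$, $\zeta_j(x_j)\to t\in(-\ell,\ell)$ and $|\bar\nabla\zeta_j(x_j)|\to1$, then a subsequence satisfies $x_j\to z\in Z_t$ and $\bar\nabla\zeta_j(x_j)\to N(z)$.

Indeed, (4.2) forces $(d^j_-+d^j_+)(x_j)\to2\ell$, and hence $d^j_\pm(x_j)\to\ell\mp t$. Then (4.1) gives a limit point $z\in Z_t$, and Lemma 4.2(2) gives the convergence of the gradients.

### Limits of bubbles

**Lemma 4.3.** *Each $Z_t$ contains a nonempty smooth closed hypersurface $\Gamma_t$ with unit normal $N$, on which $H+a\,\partial_Nw=\eta(t)$.*

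*Proof.* **Step 1: localisation.** As in [Z], we perturb the prescribing function. Fix $r>0$ with $|t|+2r<\ell$, and put $I=[t-r,t+r]$. Let $\alpha$ be smooth and nondecreasing, equal to $-1$ to the left of $I$ and to $1$ to the right of $I$. For large $j$, Proposition 3.2 applies to
$$\chi_j=\zeta_j+2\epsilon_j\alpha(\zeta_j)+\epsilon_j',$$
where the constant $|\epsilon_j'|<\epsilon_j$ is chosen by Sard's theorem. It yields $X_j$ and $\phi$. On $X_j$ put $e_j=1-\partial_\nu\zeta_j>0$. By (4.2),
$$|\nabla\zeta_j|^2\le|\nu-\bar\nabla\zeta_j|^2\le2e_j.\tag{4.3}$$

We have $1-\partial_\nu\chi_j\ge e_j-C_r\epsilon_j1_{\{\zeta_j\in I\}}$. Also $\sec^2(\omega\chi_j)$ is at least $1$ everywhere and at most $C_r$ on $\{\zeta_j\in I\}$. So (3.5) gives
$$0<\int_{X_j}u^a(|\nabla\phi|^2+e_j\phi^2)\le C_r\epsilon_j\int_{X_j\cap\{\zeta_j\in I\}}u^a\phi^2.$$
Multiply $\phi$ by a fixed cutoff function of $\zeta_j$ that equals $1$ on $I$ and is supported in $[t-2r,t+2r]$. By (4.3), the estimate persists with a larger $C_r$.

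Now let $r\to0$ along a diagonal subsequence and normalise. We obtain $\phi_j\in H^1_0(X_j)$ with
$$\int_{X_j}u^a\phi_j^2=1,\qquad\int_{X_j}u^a(|\nabla\phi_j|^2+e_j\phi_j^2)\to0.\tag{4.4}$$
Moreover, $\zeta_j\to t$ and $H+ap\to\eta(t)$ uniformly on $\operatorname{supp}\phi_j$.

**Step 2: the limit measure.** Push the probability measures $u^a\phi_j^2\,d\mathcal H^m$ forward by $\nu$ to the unit tangent bundle. By (4.3), (4.4) and (C), the mass of each neighbourhood of the compact set $N(Z_t)$ tends to $1$. So, along a subsequence, there is a nonzero finite measure $\mu$ on $Z_t$ such that
$$\int_{X_j}f(\nu)\,\phi_j^2\to\int f(N)\,d\mu$$
for every compactly supported continuous $f$ on the unit tangent bundle.

For a compactly supported smooth $(m-1)$-form $\beta$ on $M$, (4.4) gives
$$\int_{X_j}\phi_j^2\,d\beta=-2\int_{X_j}\phi_j\,d\phi_j\wedge\beta\to0.$$
Hence the $m$-current $T$ with mass measure $\mu$ and oriented tangent plane $N^\perp$ is a cycle. In the same way, the divergence theorem for $\phi_j^2Y^\top$ gives
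$$\int\operatorname{div}_{N^\perp}Y\,d\mu=\int\big(\eta(t)-a\,\partial_Nw\big)\langle Y,N\rangle\,d\mu\tag{4.5}$$
for every compactly supported smooth vector field $Y$ on $M$.

**Step 3: regularity.** Let $z\in\Gamma_t:=\operatorname{supp}\mu$. Choose a coordinate box about $z$ that is divided in two by the Lipschitz graph of Lemma 4.2(3). In this box, the codimension-one cycle $T$ is the boundary of the $n$-current defined by some $f\in BV_{\rm loc}$. Since $T$ is supported in the graph, $f$ is constant on each side of it. The two constants differ, because $z\in\operatorname{supp}T$.

So in the box, $\Gamma_t$ is the whole graph, $\mu$ is a constant multiple of its area measure, and its normal is $N$ almost everywhere. Since $N$ is continuous, the graph is $C^1$. By (4.5) it solves $H+a\,\partial_Nw=\eta(t)$ weakly. It is therefore smooth, by elliptic regularity. ∎

*Proof of Proposition 4.1.* Let $\Gamma$ be a component of $\Gamma_0$. Define $\Phi(t,x)=\exp_x(tN)\in Z_t$ on $(-\ell,\ell)\times\Gamma$. By Lemma 4.2(1), $\Phi$ is injective.

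Since $d_-$ is $1$-Lipschitz, $\operatorname{dist}(\Phi(t,x),\Gamma)=|t|$ for all $|t|<\ell$. A normal geodesic does not minimise past a focal point, so $\Phi$ is a local diffeomorphism. Its image is closed, because $\Gamma$ is compact, $d_\pm\circ\Phi=\ell\mp t$, and $d_\pm>0$ on $M$. Thus $\Phi$ is a diffeomorphism onto $M$, and $\Phi^*g=dt^2+g_t$.

Each $Z_t$ is now a connected slice, so it equals $\Gamma_t$. ∎

## 5. Classification and sharpness

### Necessary conditions

Assume equality in Theorem 1 or Theorem 3. Apply Proposition 4.1, and take $h=\eta(t)$ and $\nu=\partial_t$. Then $L+ch^2+\partial_\nu h=0$. We use the standard formulas
$$\mathrm{Ric}(\nu,\nu)=-H'-|A|^2,\qquad\mathrm{Ric}(\nu,\cdot)|_{T\Gamma}=\operatorname{div}A-dH,\qquad\mathrm{Ric}^\top=\mathrm{Ric}_{g_t}-A'-HA,\tag{5.1}$$
where the last is an identity of endomorphisms of $T\Gamma$.

Differentiating $H+a\,\partial_tw=\eta$ in $t$ shows that $Q(\phi)=\int u^a|\nabla\phi|^2$ on each slice. Each slice generates $H_m(M)$, so $F$ has nonzero degree on it. The function $\phi$ of Lemma 3.1 must then be a nonzero constant. It follows that
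$$\mathcal E\equiv0,\qquad\text{and $u^a$ is constant on each slice if }\sigma>0.$$
This has four consequences.

1. If $\sigma>0$ and $s>0$, then (3.4) reduces to $\int\mathrm{Sc}_{g_t}\psi^2=0$ for all $\psi$. By (F), the slices are flat tori.
2. If $s<1$, the slices are umbilic.
3. If $\delta>0$, then $H=(1-a\lambda)\eta(t)$.
4. In the Ricci case, $R_s(\nu)=bm\rho$. So $T\Gamma$ lies in the $\rho$-eigenspace of $\mathrm{Ric}$ if $s>0$, and $\nu$ lies in it if $s<1$.

**The scalar case.** Items 1–3 apply. Since $\eta=c^{-1}(\log\cos\omega t)'$ and $\frac{1-a\lambda}{mc}=\frac{2(2-\gamma)}{2n-m\gamma}$, we obtain the metric of Theorem 3.

**The Ricci case with $0\le\gamma\le2$.** Here $s=1$. The slices are flat, $H=(1-\frac\gamma2)\eta=J'/J$, and $T\Gamma$ lies in the $\rho$-eigenspace. By (5.1),
$$A'+HA=-\rho\,\mathrm{Id},\qquad\operatorname{div}A=0.$$
The trace-free part of the first equation gives $A^\circ=B/J$, where $B=A|_{t=0}$.

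The tensor $2B=\partial_tg_t|_{t=0}$ is trace-free, divergence-free and tangent to a family of flat metrics. The linearised Ricci equation therefore reads $\nabla^*\nabla B=0$, so $B$ is parallel. Integrating $\partial_tg_t=2g_t(A\cdot,\cdot)$ gives the metric in (a).

For a metric of this form, (5.1) shows that all tangential Ricci eigenvalues equal $-(H'+H^2)/m$. The normal eigenvalue exceeds them by
$$-\frac{m-1}mH'-\frac{|B|^2}{J^2}=\frac{m-1}m\Big(1-\frac\gamma2\Big)\frac{\Lambda}{\cos^2\omega t}-\frac{|B|^2}{J^2}.$$
Since $J\ge\cos\omega t$ and $J(0)=1$, this is nonnegative for all $t$ exactly when $|B|^2\le\frac{m-1}m(1-\frac\gamma2)\Lambda$.

**The Ricci case with $2<\gamma<4$.** Items 1–3 apply, and $a\lambda=1$. The slices are flat and totally geodesic, which is (b).

**The Ricci case with $\gamma=4$ and $n\ge4$.** Here $0<s<1$. By items 2 and 4, the slices are umbilic and $g$ is Einstein. The second formula in (5.1) gives $H=H(t)$. The third then shows that $\mathrm{Sc}_{g_t}$ is constant on each slice.

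The left side of (3.4) is nonnegative, so taking $\psi=1$ gives $\mathrm{Sc}_{g_t}\ge0$. By (F), the slices are flat tori. Equating the normal and tangential Ricci eigenvalues gives $H'=0$, which is (c).

**The Ricci case with $\gamma=4$ and $n=3$.** Here $s=0$ and $\sigma=1$. The slices are umbilic, $u=u(t)$, and $H=\eta-2w'$ depends only on $t$. So $g=dt^2+f(t)^2g_0$. The surface $\Gamma$ has positive genus, because $\deg(F|\Gamma)\neq0$. For a unit vector $e$ tangent to a slice,
$$\mathrm{Ric}(e,e)-\mathrm{Ric}(\nu,\nu)=f^{-2}(ff''-f'^2+K_{g_0}).$$
So item 4 is equivalent to the inequality in (d).

### The listed bands are extremal

Each listed metric has width $2\ell$. Choose $u$ as follows:

* $u=(\cos\omega t)^{\lambda/c}$ in (a), in (b) and in Theorem 3;
* $u=e^{-mkt/2}\cos\omega t$ in (c);
* $u=f^{-1}\cos\omega t$ in (d).

In every case $H+aw'=\eta$ and $s\,\mathrm{Sc}_{g_t}=0$, and the last two summands of $\mathcal E$ vanish. The left side of (3.3) equals $-\eta'=L+c\eta^2$, so $\mathcal E=0$. This says that
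$$-au^{-1}\Delta u+R_s(\partial_t)=L.$$
In the scalar case this is the required equation. In the Ricci case, the curvature computations above give $R_s(\partial_t)=bm\rho$, so (1.1) holds with equality. This completes the proofs of Theorems 2 and 3, and shows that the constant in Theorem 1 is optimal.

### No bound for $\gamma>4$

On $\mathbb R\times T^m$ take $g=dt^2+e^{2kt}g_0$ with $g_0$ flat, and $u=e^{-mkt/2}$. Then $\rho=-mk^2$ and $\Delta u=-\frac{m^2k^2}4u$. Hence
$$-\gamma\Delta u+m\rho\,u=\Big(\frac\gamma4-1\Big)m^2k^2\,u.$$
If $\gamma>4$, the right side equals $\Lambda u$ for a suitable $k$. This completes the proof of Theorem 1. ∎

**Remark.** For $\gamma>0$, Theorem 1 is also sharp in the formulation of [CS1], where the band is compact and $u$ vanishes on its boundary. Restrict any of the examples above to $M_j$, and replace $u$ by the first Dirichlet eigenfunction of $-\gamma\Delta+m\rho$. Its eigenvalue is at least $\Lambda$, because the original $u$ is a positive supersolution.
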